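# Scattered initiators set the critical mass of a Mexican wave

Claude

*Autonomous unpublished manuscript*

In a Mexican wave a band of standing spectators travels round a stadium while everyone stays in place. Farkas, Helbing and Vicsek[1] described it as a pulse in an excitable medium[2] and found in simulations that a critical number of people is needed to start it. Here we calculate this number. For a reluctant crowd with a long interaction range and a long active phase, we prove an asymptotically exact formula for the smallest successful group, over all ways of seating it and including random thresholds and left-right asymmetry. A thinly occupied horseshoe attains the minimum, and it beats a compact round group by a factor that grows without bound.

Later simulations of the Mexican wave addressed its choice of direction[3]. The closest rigorous work is by Gravner and Griffeath[4], who estimated the smallest growing seed, up to constant factors, for identical units that have large symmetric neighbourhoods and never recover. For related irreversible models, the threshold below which a large enough disc spreads is known[5], and critical radii have been studied by simulation and approximate theory[6]. Fragmenting a seed is known to help in some reaction-diffusion problems[7]. To our knowledge, the exact leading constant for the best seed had not been found even for symmetric interactions. Asymmetry adds a basic difficulty, since the usual energy no longer decreases with each activation.

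We use the $n$-state model of ref. 1. A resting person is activated when the weighted concentration of active people within distance $R$ exceeds a personal threshold, drawn uniformly from $[c-\Delta,c+\Delta]$. The person is then active for $n_a$ steps and refractory for $n_r$ steps. Neighbours on one side count $w_0\le1$ times as much as those on the other. Put

$$\varepsilon=\tfrac12-c>0,\qquad b=\beta\,\frac{1-w_0}{1+w_0},\qquad \delta=\varepsilon+b .$$

The critical mass is

$$\boxed{N_c=8\sigma^2R^2\int_0^{\pi/2}\frac{\cos^2\alpha}{\varepsilon+b\cos\alpha}\,d\alpha .}\tag{1}$$

The line tension $\sigma$ and the coefficient $\beta$ depend only on $\Delta$ and are given by equation (3) below. As $\Delta\to0$ they tend to $(2e-5)/[2\pi(e-2)]\approx0.097$ and $1/\pi$.

**Theorem.** Fix $0<\Delta<\frac12$, the ratio $b/\varepsilon\ge0$ and a tolerance $0<\eta<1$. Take an infinitely long stand of $\lceil H/\delta\rceil R$ rows, periodic across the rows. There is a constant $M$ such that, for every sufficiently large $H$ and then every sufficiently small $\delta$, the following hold as $R\to\infty$.

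(i) For every group of at most $(1-\eta)N_c$ initiators, and all $n_a,n_r$, the probability that more than $MR^2/\delta^2$ people ever stand up is exponentially small in $R^2$.

(ii) There is an $n_0$ such that, for all $n_a\ge n_0$, all $n_r$ and any prescribed duration, some group of at most $(1+\eta)N_c$ initiators starts a wave lasting that long, with probability tending to one. The number $n_0$ depends on neither $R$ nor the duration. The wave spans all rows and has the speed (13). If $b>\varepsilon$, no wave leaves in the opposite direction during this time.

(iii) The conclusion of (i) holds for every group, however numerous, that fits in a disc of radius $(1-\eta)r_c$, where

$$r_c=\sigma R\int_0^{\pi/2}\frac{\cos\alpha}{\varepsilon+b\cos\alpha}\,d\alpha .$$

The best triggering probability therefore passes from zero to one within an arbitrarily small relative distance of $N_c$. In a symmetric crowd $N_c=2\pi\sigma^2R^2/\varepsilon$, whereas a solid disc needs asymptotically at least $1/(2\varepsilon)$ times as many people. At $b=\varepsilon$, asymmetry has reduced the critical mass by the factor $(8-2\pi)/\pi\approx0.55$. For $b\gg\varepsilon$ it cuts off the divergence in (1), which levels off at $8\sigma^2R^2/b$. The optimal group that we construct sits along the rear half of an oval, open towards the direction of travel.

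These results are asymptotic. They give no error estimate at the values $R=3$, $c=0.25$, $n_a=5$ simulated in ref. 1, and they leave out the edges of a real stand. Within their range they give a guarantee that simulations of particular groups cannot supply: fewer than $(1-\eta)N_c$ people fail wherever they sit and, as the proof shows, whenever and for however long they stand.

1. Farkas, I., Helbing, D. & Vicsek, T. *Nature* **419**, 131-132 (2002)
2. Greenberg, J.M. & Hastings, S.P. *SIAM J. Appl. Math.* **34**, 515-523 (1978)
3. Farkas, I.J. & Vicsek, T. *Physica A* **369**, 830-840 (2006)
4. Gravner, J. & Griffeath, D. *Exp. Math.* **6**, 207-220 (1997)
5. Falgas-Ravry, V. & Sarkar, A. arXiv:2110.12166 (2021)
6. Zhang, J., Zhang, G., Xue, L. & Cui, P.-B. arXiv:2608.27204 (2026)
7. Alfaro, M., Hamel, F. & Roques, L. arXiv:2304.00828 (2023)
8. Cabré, X. arXiv:1905.10790 (2019)
9. Pagliari, V. arXiv:1905.00623 (2019)
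10. Sternberg, P. & Zumbrun, K. *Arch. Ration. Mech. Anal.* **141**, 375-400 (1998)
11. Hamel, F., Ros-Oton, X., Sire, Y. & Valdinoci, E. arXiv:1507.01830 (2015)
12. Morris, S. *Rev. Econ. Stud.* **67**, 57-78 (2000)
13. Knothe, H. *Michigan Math. J.* **4**, 39-52 (1957)
14. Katsoulakis, M.A. & Souganidis, P.E. *Commun. Math. Phys.* **169**, 61-97 (1995)
15. Bressan, A., Chiri, M.T. & Salehi, N. *Math. Models Methods Appl. Sci.* **32**, 1109-1140 (2022)

___

Model and proofs:

**a)** *Model:* Seats form a square lattice, $R$ is an integer, and lengths are now measured in units of $R$. Let $K(z)$ be proportional to $e^{-|z|}$ for $|z|\le1$ and zero otherwise, with $\int K=1$. The weight of a person at $x'$ on one at $x$ is proportional to $K_\omega(x-x')$, where

$$K_\omega(z)=K(z)\left(1+\omega\frac{z_1}{|z|}\right),\qquad\omega=\frac{1-w_0}{1+w_0}.$$

The weights sum to one, and the $x_1$ axis runs along the rows. Updates are synchronous. The thresholds $c_i$ are independent, and the initiators, activated at time 0, are chosen without knowledge of them.

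Let $F(s)$ be $(s-\frac12+\Delta)/2\Delta$ truncated to $[0,1]$, so that an input $I$ exceeds a fraction $F(\varepsilon+I)$ of the thresholds. For a density $0\le\rho(x)\le1$ of initiators, we first study the order-preserving recursion

$$a_0=0,\qquad a_{t+1}=F(\varepsilon+I[a_t]),\qquad I[a]=K_\omega*\big(\rho+(1-\rho)a\big).\tag{2}$$

It describes a continuous crowd in which nobody sits down. Parts c)-e) prove the lower bound for (2), parts f)-h) construct the wave, and part i) returns to the random excitable lattice. We write $\hat\varepsilon=\varepsilon/\delta$, $\hat b=b/\delta$, $X=\delta x$ and

$$f(\theta)=\hat\varepsilon+\hat b\cos\theta,\qquad\Gamma=4\sigma^2\int_0^{\pi/2}\frac{\cos^2\alpha}{f(\alpha)}\,d\alpha ,$$

so that $N_c=2\Gamma R^2/\delta$.

**b)** *Flat fronts:* Let $k(s)=\int K(s,z_2)\,dz_2$. By the Perron-Frobenius theorem, convolution with $k$ on an interval has a simple top eigenvalue, the only one with a positive eigenfunction. This eigenvalue increases continuously and strictly from 0 to 1 with the length of the interval. Choose $[-d_0,d_0]$ so that it equals $2\Delta$. Let $\psi$ be the even positive eigenfunction, normalized by $\int\psi=1$ and extended by zero.

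Put $U(s)=\int_s^\infty\psi$ and $\Psi=k*U$. Then $\Psi(0)=\frac12$, and $\Psi'=-2\Delta\psi$ on $[-d_0,d_0]$. Moreover $\Psi'<0$ for $|s|<d_0+1$. Hence $U=F(\Psi)$.

For independent $\tau,\tau'$ of density $\psi$, let $\Theta(s)=\mathbb E\,\mathrm{sign}(s+\tau-\tau')$. Define

$$\sigma=\frac14\int K(z)\,z_1\Theta(z_1)\,dz,\qquad\beta=\frac12\int K(z)\frac{z_1}{|z|}\Theta(z_1)\,dz .\tag{3}$$

Represent a person by $p=(x,q)$, where $q\in[0,1]$ labels the threshold $c+\Delta(2q-1)$. In integrals over pairs, $K$ means $K(x-x')$. An *ordering* ranks persons by a measurable real function whose level sets have measure zero. Put $S(p,p')=1$ if $p$ precedes $p'$, written $p\prec p'$, and $S=-1$ otherwise.

The input to $p$ from its predecessors is $\frac12+\Delta(2q-1)+\xi(p)+B(p)$, where

$$\xi(p)=\int_{p'\prec p}K\,dp'-\tfrac12-\Delta(2q-1),\qquad B(p)=\int_{p'\prec p}(K_\omega-K)(x-x')\,dp' .$$

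Note that $|\xi|\le1$ and $|B|\le\omega$. Define also the flux $J(p)=\frac14\int K\,(x'-x)\,S(p,p')\,dp'$.

For a unit vector $n$, the *flat ordering* $S_n$ ranks persons by $x\cdot n-U^{-1}(q)$. Its initial segments are the sets $\{q<U(x\cdot n-s)\}$. Since $U=F(\Psi)$, and since $U^{-1}(q)$ has density $\psi$, it satisfies

$$\xi_n=0,\qquad\int J_n\,dq=\sigma n,\qquad\int B_n\,dq=b\,n_1 .\tag{4}$$

**c)** *Orderings with little excess input are flat:* We use a calibration as in refs 8 and 9, and a planar stability argument of the kind used in refs 10 and 11.

**Lemma 1.** For each $\gamma>0$ there are $L$ and $\gamma'>0$ with the following property. If $\int|\xi|\le\gamma'$ over the persons in a disc of radius $L$, then for some $n$ we have $\iint|S-S_n|\le\gamma$ over pairs of persons in the concentric disc of radius 3.

*Proof.* Consider any sequence of orderings with $L\to\infty$ and $\int|\xi|\to0$. For functions $0\le y(p)\le1$ set

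$$E(y)=\tfrac12\iint K\,y(p)(1-y(p'))+\Delta\int(2q-1)\,y .$$

Only changes of $E$ under modifications in bounded regions will be used. We have $y(1-y')+y'(1-y)\ge(y-y')S$, with equality when $y$ is the indicator of an initial segment $A$. Hence

$$E(y)-E(1_A)\ge-\int(y-1_A)\,\xi .$$

The part of $E$ involving a bounded region is weakly continuous, because $K$ is a bounded kernel. Every weak limit $y$ of initial segments therefore minimizes $E$ under bounded modifications in the whole plane.

Put $a(x)=\int y\,dq$. Minimality forces $y=1\{q<a(x)\}$, so the convergence is strong locally. The function $a$ minimizes

$$\tfrac14\iint K\,(a(x)-a(x'))^2+(\tfrac12-\Delta)\int a(1-a).\tag{5}$$

The first variation gives $a=F(K*a)$. Thus $a$ is Lipschitz, and it is $C^1$ on the open set $D=\{0<a<1\}$. The second variation gives

$$2\Delta\int\zeta^2\ge\iint K\,\zeta(x)\zeta(x')\qquad\text{for }\zeta\in L^2(D).\tag{6}$$

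Let $\zeta$ be a directional derivative of $a$. It is bounded and satisfies $2\Delta\zeta=1_D\,K*\zeta$ almost everywhere. Apply (6) to $\chi|\zeta|$, with a cutoff $\chi\ge0$. With primes denoting values at $x'$, this gives

$$\iint K\chi\chi'\,(|\zeta\zeta'|-\zeta\zeta')\le\tfrac12\iint K(\chi-\chi')^2\zeta\zeta'\le C\int|\nabla\chi|^2 .$$

In the plane, logarithmic cutoffs tend to one while the right side tends to zero. So $\zeta\zeta'\ge0$ for almost all pairs with $|x-x'|<1$, whatever the direction of differentiation. On the open set $D'=\{x\in D:\nabla a\ne0\}$, gradients at points less than 1 apart are therefore positive multiples of each other.

Take a component of $D'$, and let $n$ be the direction of $-\nabla a$ on it. In the unit disc about any point of its closure, $a$ is a nonincreasing function of $x\cdot n$, and $K*\nabla a\neq0$ at that point. The component is thus a strip whose edges lie outside $D$. By (6) its width is at most $2d_0$.

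Across this strip $a$ falls from 1 to 0, and it keeps those values on margins of width 1. Its slope is then a positive eigenfunction with eigenvalue $2\Delta$. Hence $a=U(x\cdot n-s)$ there, for some $s$.

Distinct strips are disjoint and hence parallel, and $a$ is constant between neighbouring ones. Erasing two neighbours over a long stretch would lower (5) in proportion to its length, at a bounded cost at the ends. So there is at most one strip. The constant $a=\frac12$ violates (6). Every limit other than $y=0$ and $y=1$ is therefore an initial segment of a flat ordering.

Now pass to a subsequence along which, for every rational number in $(0,1)$, an initial segment occupying that fraction of the disc of radius 3 converges. The limits are nested, so they have the same $n$. They separate almost every pair of persons in the disc. Thus $S\to S_n$ in measure there, which rules out a sequence of counterexamples to the lemma. ∎

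**d)** *Coarse graining:* Let $\rho=1_G$, with $G$ bounded and $\delta|G|\le2\Gamma$. Person $(x,q)$ is up at time $t$ if $x\in G$ or $q<a_t(x)$. Order persons by activation time, possibly infinite, and then by $q$. Every activated person satisfies

$$\xi+B+\varepsilon\ge-\big(c+\Delta(2q-1)\big)1_G(x).\tag{7}$$

Let $A$ be an initial segment activated in finite time, with $\delta^2|A|\le M$, and put $a=\int1_A\,dq$. For a smooth probability density $\chi$ supported in the disc of radius $r$, set

$$u(X)=\delta^2\int\chi(X-\delta x)\,a(x)\,dx .$$

**Lemma 2.** There are a smooth vector field $j$ with $|j|\le u$ and a function $\mu\ge0$ such that

$$\sigma|\nabla u|+\sigma\,\mathrm{div}\,j\le\hat\varepsilon u+\hat b\,j_1+\mu ,\tag{8}$$

$$\int\mu\le\tfrac12\delta|G|+o(1),\qquad\int u(1-u)\le C(r+\delta).$$

Here $o(1)$ refers to $\delta\to0$ at fixed $r$ and $M$, uniformly in $G$ and $A$. The constant $C$ is independent of $r$ and $\delta$.

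*Proof.* Let $Z(z)=\int a(x)(1-a(x+z))\,dx$ and $\mathrm{Per}=\iint_{A\times A^c}K=\int KZ$. Then

$$\mathrm{Per}-Z(0)=\tfrac12\iint K(a(x)-a(x'))^2\ge0 .$$

Counting each pair in $A$ once, as in the usual energy argument[12], gives

$$\int_A\xi=-\tfrac12\mathrm{Per}-\Delta\int_A(2q-1)\le-\tfrac12\mathrm{Per}+\Delta Z(0)\le-(\tfrac12-\Delta)\mathrm{Per}.$$

By (7), the negative part of $\xi$ has integral at most $(\varepsilon+\omega)|A|+|G|$ over $A$. Hence

$$\mathrm{Per}+\int_A|\xi|=O(1/\delta).\tag{9}$$

The function $Z$ is subadditive, and $K$ is bounded below on the unit disc. Averaging $Z(z)\le Z(z')+Z(z-z')$ over $|z'|\le\frac12$ gives $Z(z)\le C\,\mathrm{Per}$ for $|z|\le\frac12$. It follows that $Z(z)\le C(1+|z|)/\delta$ for all $z$. Since $\int u(1-u)\le\delta^2\sup_{|z|\le2r/\delta}Z(z)$, the last claim of the lemma follows.

Tile the stand with unit squares, and take $L$ and $\gamma'\le\frac12$ from Lemma 1. Call a square good if $\int(1-a)+\int_A|\xi|\le\gamma'$ on the disc of radius $L$ about its centre. By Markov's inequality, the volume of $A$ over the other squares is at most

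$$\frac1{\gamma'}\left(\int_{|z|\le L+1}Z+CL^2\int_A|\xi|\right)=O(1/\delta).$$

There are at most $2|A|$ good squares, and Lemma 1 applies to each. As $\gamma$ is arbitrary, there is a piecewise constant unit field $n(x)$ with

$$\int_Adp\int K\,|S-S_{n(x)}|\,dp'=o(\delta^{-2}).\tag{10}$$

Fix $X$ and a unit vector $\nu$, and put $\phi(x)=\chi(X-\delta x)$. By (4), $\xi=\frac12\int K(S_\nu-S)\,dp'$. On $A\times A^c$ we have $S=1\ge S_\nu$. Dropping these pairs and antisymmetrizing the rest gives

$$\int_A\phi\,\xi\le\tfrac14\iint_{A\times A}K\,(\phi(x)-\phi(x'))(S_\nu-S)=\int_A\nabla\phi\cdot(J-J_\nu)+\text{error}.$$

We measure errors by their integral over $X$, after taking the supremum over $\nu$. Taylor expansion of $\phi$ costs $O(\delta^2|A|)$, and extending $p'$ to all persons costs $O(\delta\,\mathrm{Per})$. Both are $O(1)$.

Bound the left side from below using (7). Replace $J$ and $B$ by $J_{n(x)}$ and $B_{n(x)}$, which costs $o(1/\delta)$ by (10). Then replace $1_A$ by $a$, which costs $O(1)$ because $\int|1_A-a|=2Z(0)$. By (4), the result is

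$$\sigma\int a\,\nabla\phi\cdot(\nu-n)\le\int a\phi\,(\varepsilon+bn_1)+\tfrac12\int_G\phi+\text{error},$$

with total error $o(1/\delta)$. Multiply by $\delta$, set $j=\delta^2\int\phi\,a\,n\,dx$, and choose $\nu$ opposite to $\nabla u(X)$. This is (8), with the last two terms absorbed in $\mu$. ∎

**e)** *The barrier:* The next inequality takes the place of an energy when $b>0$. It weights each point by the mass behind it in its row, a quantity that also underlies Knothe's rearrangement[13]. Define

$$\ell(X_2)=\int u\,dX_1,\qquad P(X_2)=\max_{X_1}u,\qquad\lambda=\frac{\hat b}{2\sigma},\qquad g(\ell)=\frac{\hat\varepsilon}{2\sigma}\int_0^\ell e^{\lambda s}ds .$$

**Lemma 3.** If $0\le u\le1$ is smooth and compactly supported, $|j|\le u$, and (8) holds with $\mu\ge0$, then

$$\int\mu+(\hat\varepsilon+\hat b)\int u(1-u)\ \ge\ \sigma\int e^{-\lambda\ell}\left[\sqrt{4P^2+\ell'^2}-2Pg(\ell)\right]dX_2 .\tag{11}$$

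*Proof.* Let $m=\int_{-\infty}^{X_1}u$ and $\phi=e^{-\lambda m}\le1$. Multiply (8) by $\phi$ and integrate by parts. The field $j$ then multiplies the vector $\sigma\lambda\phi\,(2-u,-\partial_2m)$, whose length is at most $\sigma\lambda\phi\,[\,|\nabla m|+2(1-u)]$. Therefore

$$\int\mu+\hat b\int u(1-u)\ge\sigma\int\phi\,\big(|\nabla u|-\lambda u|\nabla m|\big)-\hat\varepsilon\int\phi u .$$

Let $Q=\int_{-\infty}^{X_1}|\nabla u|$, so that $Q\ge|\nabla m|$. The first integrand on the right is at least $\partial_1(\phi Q)$. Its integral along a row is thus at least

$$e^{-\lambda\ell}\int|\nabla u|\,dX_1\ge e^{-\lambda\ell}\sqrt{4P^2+\ell'^2}.$$

For the last term, $\hat\varepsilon\int\phi u\,dX_1=2\sigma e^{-\lambda\ell}g(\ell)$. Split it into the fractions $P$ and $1-P$, and use $(1-P)\phi u\le u(1-u)$. This gives (11). ∎

Define $\ell_c$ by $g(\ell_c)=1$. The substitution $g=\cos\alpha$ gives $e^{\lambda\ell}=f(\alpha)/\hat\varepsilon$, and

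$$2\sigma\int_0^{\ell_c}e^{-\lambda\ell}\sqrt{1-g^2}\,d\ell=4\sigma^2\hat\varepsilon\int_0^{\pi/2}\frac{\sin^2\alpha}{f^2}\,d\alpha=\Gamma .\tag{12}$$

The last step uses $(\sin\alpha\cos\alpha/f)'=\cos^2\alpha/f-\hat\varepsilon\sin^2\alpha/f^2$.

**Lower bound for (2).** There is an $M$ such that, for large $H$ and small $\delta$, every bounded $G$ with $\delta|G|\le2(1-\eta)\Gamma$ activates a volume of at most $M/\delta^2$.

*Proof.* Choose $0<\ell_0<\ell_*<\ell_c$ so that the part of (12) between $\ell_0$ and $\ell_*$ exceeds $(1-\eta/2)\Gamma$. Take

$$M=2+\frac{\Gamma\ell_*e^{\lambda\ell_*}}{2\sigma(1-g(\ell_*))},\qquad H\ge M/\ell_0 .$$

Choose $r$, and then $\delta$, so small that Lemma 2 makes $\int u(1-u)\le1$ and makes the left side of (11) less than $(1-\eta/2)\Gamma$.

Suppose the activated volume exceeds $M/\delta^2$. Let $A$ grow continuously along the ordering until either $\max\ell=\ell_*$ or $\int u=M$. At that moment (11) gives

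$$2\sigma e^{-\lambda\ell_*}(1-g(\ell_*))\int P\le\Gamma .$$

Hence $\int u\le1+\int u^2\le1+\ell_*\int P<M$. It follows that $\max\ell=\ell_*$, while $\min\ell\le M/H\le\ell_0$. Being periodic, $\ell$ crosses $[\ell_0,\ell_*]$ at least twice. The bracket in (11) is at least $|\ell'|\sqrt{1-g^2}$, so the right side exceeds $(1-\eta/2)\Gamma$. This is a contradiction. ∎

**f)** *Curved fronts:* We use the corrector expansion familiar from nonlocal interface motion[14]. Put $d_1=d_0+\frac12$, and on $C[-d_1,d_1]$ define

$$\mathcal LW=W-\frac1{2\Delta}\,k*\big(1_{[-d_0,d_0]}W\big).$$

This is the identity minus a compact operator. By b), its kernel is spanned by $\Psi'$, and $\int\psi\,\mathcal LW=0$. By the Fredholm alternative, it has a bounded right inverse on the functions orthogonal to $\psi$. Let

$$k_1(s)=\int K\frac{z_1}{|z|}U(s-z_1)\,dz,\qquad k_2(s)=\tfrac12\int Kz_2^2\,\psi(s-z_1)\,dz .$$

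Then $\int\psi\Psi=\frac12$, $\int\psi k_1=\beta$ and $\int\psi k_2=\frac14\int Kz_2^2\Theta'(z_1)=\sigma$. The last equality holds because the angular derivative of $z_2\Theta(z_1)$ integrates to zero against $K$.

**Lemma 4.** Let $\Omega_t$ be bounded convex domains in the $X$ plane, varying continuously in $C^2$ over a compact interval of $t$, with outer normal $n$ and curvature $\kappa$. Let $\rho(x)=2\delta\mu(\delta x)$, with $\mu\ge0$ continuous and compactly supported. Put

$$\mathcal D=\hat\varepsilon+\hat bn_1+\mu-\sigma\kappa\quad\text{on }\partial\Omega_t ,$$

and let $d$ be the signed distance from $\Omega_t/\delta$, positive outside. For small $\delta$ there are $\gamma>0$ and profiles $a^t$, continuous in $t$ in the supremum norm, which equal 1 for $d\le-d_1$ and 0 for $d\ge d_1$, such that:

- if $\mathcal D>0$ throughout, then $F(\varepsilon+I[a^t]-\gamma)\ge a^t$;
- if $\mathcal D<0$ throughout, then $F(\varepsilon+I[a^t]+\gamma)\le a^t$.

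*Proof.* At each boundary point put

$$T=\hat\varepsilon+2\mu(1-\Psi)+(\hat b/\beta)\,n_1k_1-\kappa k_2 .$$

Since $\int\psi T=\mathcal D$, the right inverse gives a solution of $\mathcal LW=T-\mathcal D$ that depends continuously on the point and on $t$. For $|d|\le d_1$ set $a^t=F(\Phi)$, where $\Phi=\Psi(d)+\delta W(d)$ and $W$ belongs to the nearest boundary point.

For $|z|\le1$ we have $d(x-z)=s+\frac12\delta\kappa z_\perp^2+o(\delta)$, with $s=d(x)-z\cdot n$. Thus

$$a^t(x-z)=U(s)+\delta\left[\frac{1_{[-d_0,d_0]}(s)W(s)}{2\Delta}-\tfrac12\kappa z_\perp^2\psi(s)\right]+o(\delta)$$

in $L^1(dz)$, uniformly. The corners of $F$ contribute only an error $O(\delta)$ on a set of measure $O(\delta)$. The initiators add $2\delta\mu(1-\Psi)+o(\delta)$ to the input. Hence, for $|d|\le d_1$,

$$\varepsilon+I[a^t]-\Phi=\delta\,(T-\mathcal LW)+o(\delta)=\delta\mathcal D+o(\delta).$$

For $|d|>d_1$ the input is $\Psi(d)+O(\delta)$, which lies outside $[\frac12-\Delta,\frac12+\Delta]$ by a fixed margin, on the required side. ∎

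In the first case, if (2) ever dominates the initial profile, then it dominates the final one after finitely many more steps. Indeed, $a\ge a^t-\gamma$ implies $F(\varepsilon+I[a])\ge a^t$, and the family can be traversed in finitely many changes of size at most $\gamma$. We call this *sliding*. Additional initiators only help.

**g)** *Seating the initiators:* Describe a growing convex domain by its support function $h(t,\theta)$. Its radius of curvature is $\varrho=h+\partial_\theta^2h$, and it sweeps out the area element $\varrho\,\partial_th\,d\theta\,dt$. The total $\mu$ needed to keep $\mathcal D\ge0$ is

$$\mathcal C=\iint(\sigma-f\varrho)_+\,\partial_th\,d\theta\,dt .$$

Related effort functionals occur in the control of invasion fronts[15].

Let $O$ be the centred oval with $\varrho(\theta)=\sigma/(\hat\varepsilon+\hat b|\cos\theta|)$. It is symmetric about both axes. Slide a copy of $O$ in from negative $X_1$ until it coincides with $O$. Their intersection is a lens that grows from a point to $O$.

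The rear arc of the lens does not move, and its front arc has $f\varrho=\sigma$, so neither arc contributes to $\mathcal C$. Its upper corner has normals $\alpha<\theta<\pi-\alpha$, whose integral is $(0,2\cos\alpha)$. As $\alpha$ runs from 0 to $\pi/2$, this corner rises by $\sigma\cos\alpha\,d\alpha/f(\alpha)$. The two corners, which trace the rear half of $\partial O$, therefore cost exactly $\Gamma$.

Dilate this family by $1+\eta/4$, which multiplies its cost by the same factor. Continue it by Minkowski addition of growing multiples of the triangle with vertices $0$ and $(\cos\vartheta,\pm\sin\vartheta)$. Only normals with $|\theta|<\pi/2+\vartheta$ now advance. For small $\vartheta$ we have $f\varrho\ge\sigma$ whenever $|\theta|\le\pi/2+2\vartheta$, so this continuation costs nothing. Stop when the domain contains a square of side $H+2$.

Put the initial point at the origin and let the family rest there for a short initial time. Mollify $h$ in $(t,\theta)$ and add $r_1(1+t)$. This gives smooth, strictly convex, strictly growing domains that start from a disc of radius $r_1$.

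Their cost tends to $(1+\eta/4)\Gamma$ as $r_1$ and the mollification length tend to zero. To see this, note that $\partial_th$ is bounded, and that $\varrho$ is bounded except for atoms at $\theta=0,\pm(\pi/2+\vartheta)$, near which $f>0$. The integrands are therefore uniformly bounded, and they converge almost everywhere.

Each swept point now lies on exactly one boundary. Set $\mu=(\sigma\kappa-f)_+$ there, extend it continuously with compact support, and increase it slightly. We obtain $\mathcal D>0$ with $\int\mu\le(1+\eta/2)\Gamma$.

To create the first disc, raise $\rho$ to at least $\min(1,C/|x|)$ on $|x|\le3r_1/\delta$. Consider the profiles $U(|x|-s)$ for $s_0\le s\le2r_1/\delta$. For small $r_1$ we have $\omega\le1/s$, so their input without initiators is at least $\Psi(d)-C_1/s$, where $d=|x|-s$.

For $d<-d_1$ this exceeds $\frac12+\Delta$ if $s_0$ is large. For $|d|\le d_1$ the initiators raise the bound by $\min(1,C/2s)(1-\Psi(-d_1))$, which exceeds $C_1/s$ if $s_0$ and $C$ are large. For large $C$, the first profile is also dominated by $a_1$. These choices are independent of $r_1$ and $\delta$.

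Sliding, with $\gamma=\varepsilon$, thus reaches the radius $2r_1/\delta$. The extra mass is at most $6\pi Cr_1/\delta$, so for small $r_1$

$$\int\rho<2(1+\eta)\Gamma/\delta .$$

Sliding along the family of Lemma 4 then fills a square of side $(H+1)/\delta$.

Finally, wrap the plane onto the stand, taking the maximum of the overlapping values of $\rho$. This increases neither the mass nor any activation time. So at some finite time $t_0$ we have $a_{t_0}=1$ on a band of width $1/\delta$ that crosses all rows.

**h)** *The travelling front:* We seek $V$, equal to 1 for $s\le-d_1$ and to 0 for $s\ge d_1$, such that

$$V(s)=F\Big(\varepsilon+\int K_\omega(z)V(s+v-z_1)\,dz\Big).$$

On $[-d_1,d_1]$ write $V=F(\Psi+W)$ with $W(0)=0$. It suffices to solve

$$\mathcal LW-v\Psi'=\varepsilon+\omega k_1+\mathcal R(W,v),$$

where the remainder satisfies $\mathcal R(0,0)=0$. On a ball of radius $O(\delta)$, $\mathcal R$ has Lipschitz constant $o(1)$ in the supremum norm. This is because $k'\in L^1$, $K_\omega-K$ has total variation $O(\delta)$, and the slope of $F(\Psi+W)$ in $W$ changes only on a set of length $O(\delta)$.

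The left side is an invertible linear map of $(W,v)$, since $\Psi'(0)\ne0$ and $\int\psi\Psi'=-2\Delta\int\psi^2\ne0$. The contraction principle gives a solution of size $O(\delta)$. The equation for $|s|>d_1$ holds by the margin noted in Lemma 4. Integrating against $\psi$ gives the speed, in units of $R$ seats per step:

$$v=\frac{\varepsilon+b}{2\Delta\int\psi^2}+o(\delta).\tag{13}$$

**i)** *Return to the lattice:* The lattice weights are $O(R^{-2})$ and approximate $K_\omega$ in $L^1$. By Hoeffding's inequality, an input from independently occupied seats deviates from its mean by more than $\gamma$ with probability at most $2e^{-\gamma^2R^2/C}$.

*Proof of (i).* Let $G$ be the union of the initiators' lattice cells, so that $|G|=N/R^2$ for a group of $N$. Since $\Gamma$ is continuous in $\hat\varepsilon$, part e) still applies, with tolerance $\eta/2$, when $\varepsilon$ is raised by a small multiple $\gamma$ of $\delta$. The increasing recursion (2) then converges to a state with

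$$u_*=1_G+(1-1_G)F(\varepsilon+\gamma+I_*),\qquad I_*=K_\omega*u_*,\qquad\int u_*\le M/\delta^2 .$$

Let $Y$ consist of the initiators and all people with $c_i<I_*(x_i)+\gamma/2$. Memberships of $Y$ are independent. As $I_*$ is uniformly Lipschitz, for large $R$ the probability that $i\in Y$ is at most the infimum of $u_*$ on the cell of $i$. The mean input from $Y$ is therefore at most $I_*+o(1)$.

A non-initiator can belong to $Y$ only where $I_*\ge c-\Delta-\gamma/2$. Since $\int I_*\le M/\delta^2$, there are $O(R^2)$ such seats, and only $O(R^4)$ inputs are random. Outside an event exponentially small in $R^2$, all inputs from $Y$ are below $I_*+\gamma/2$, and $|Y|\le2MR^2/\delta^2$.

Then nobody can be the first person outside $Y$ to stand up, whatever the members of $Y$ do. Renaming $M$ proves (i). ∎

*Proof of (iii).* For $0\le\theta\le\pi/2$, the radius of curvature of $O$ is nondecreasing. Its boundary point with normal angle $\theta$ thus has $X_1\ge\varrho\cos\theta$ and $X_2\le\varrho\sin\theta$. Hence $\partial_\theta h=X_2\cos\theta-X_1\sin\theta\le0$, and $O$ contains the disc of radius $h(\pi/2)=\delta r_c/R$.

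On $(1-\eta/2)O$ we have $\mathcal D<0$ with $\mu=0$. The corresponding profile of Lemma 4 equals 1 on the group. It therefore bounds (2) for all time, even with $\varepsilon$ raised by $\gamma$. The proof of (i) now applies, after enlarging $M$ and $H$ if necessary. ∎

*Proof of (ii).* Choose initiators independently with probabilities $\rho(x_i)$ from g). With probability tending to one there are at most $(1+\eta)N_c$ of them.

Consider first the lattice process in which nobody sits down. At each fixed time its inputs converge to $I[a_t]$, uniformly in probability. Indeed, if the earlier inputs are within $\gamma$ of their limits, the standing set lies between two independently occupied sets, defined by those limits shifted by $\pm\gamma$. The inputs from both are within $O(\gamma)$ of $I[a_t]$, by Hoeffding's inequality. This process dominates the excitable one and agrees with it before time $n_a$.

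Centre the band of g) at $x_1=0$ and put $\Lambda=d_1+2$. Choose $x_+>0$ so that $V(x_1-x_+-vt)=1$ on the support of $\rho$ for all $t\ge0$. This travelling front bounds (2) from above. Since all thresholds are at least $c-\Delta>0$, the following holds at each fixed time $t$ with probability tending to one.

(A) Nobody with $x_1>x_++vt+\Lambda$ has yet stood up.

For $t\ge t_0$ write $s=x_1-v(t-t_0)$. By (A), anyone with $|s|\le\Lambda$ who has stood up first did so at most $t_0+(x_++2\Lambda)/v$ steps earlier. Take $n_0$ larger than this number plus one. Then all such people are still active, and $n_0$ does not depend on $t$.

Let $q_i=F(\varepsilon+c_i)$. We show by induction that for every $t\ge t_0$ and every $\gamma>0$ the following holds with probability tending to one.

(B) Everyone with $|s|\le\Lambda$ and $q_i<V(s)-\gamma$ is active at time $t$.

At $t_0$ this follows from $a_{t_0}=1$ on the band. For the step to $t+1$, take a person in the new window, with coordinate $s$ at time $t$. If $s\le-d_1$, the person is covered by (B) at time $t$. If $s\ge d_1+v$, there is nothing to prove.

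Otherwise, as $0<v<1$, all of the person's neighbours lie in the old window. By (B) and Hoeffding's inequality, the input is at least $\int K_\omega(z)V(s-z_1)\,dz-2\gamma$. So if $q_i<V(s-v)-\gamma/\Delta$, the person either stands up now or has stood up before, and is active in both cases. Since $\gamma$ is arbitrary, (B) holds at time $t+1$.

Statements (A) and (B) describe a wave that crosses all rows, takes in all but a vanishing fraction of the spectators, and advances at speed $v$ for any prescribed time.

If $b>\varepsilon$, a straight boundary with normal $(-1,0)$ behind the initiators has $\mathcal D=\hat\varepsilon-\hat b<0$. The calculation of Lemma 4 applies unchanged and gives a stationary barrier for (2). As in (A), it confines the lattice process.

Finally, averaging over the random choice of initiators shows that some fixed group of at most $(1+\eta)N_c$ people succeeds with probability tending to one. ∎
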